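# Private Interdependent Valuations Under Combinatorial Constraints: The Optimal Loss Is the Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an auction with interdependent values, the value of each bidder is a function of signals held by all bidders. If these functions are public and submodular over signals (SOS), a truthful mechanism obtains a quarter of the optimal welfare under every downward-closed constraint. If they are private, constant guarantees have been known only for a single item or identical items. We show that no constant guarantee exists in general: for independence systems of rank $r$, the best possible approximation ratio is $(1-o(1))/r$. The impossibility holds for linear valuations and for mechanisms that are truthful only in expectation. For systems with $N$ maximal feasible sets, we determine the best ratio up to a factor of $O((\log\log N)^2)$. For single-minded combinatorial auctions with $m$ items, we show that it is $O(m^{-1/3}\log m)$. Matroids escape these impossibilities: we give a truthful mechanism with ratio $\frac38$, answering a question of Eden, Feldman, Mauras, and Mohan.

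## 1. Introduction

Suppose that a government will open one of several offshore regions for drilling and license some of the firms interested in that region. Each firm has surveyed the seabed, and the value of its license also depends on what the other surveys found. A firm may therefore gain by concealing good news that mostly benefits its competitors. The model of *interdependent values* of Milgrom and Weber [15] describes such situations. Each bidder $i$ holds a private signal $s_i$, and its value for being served is a function $v_i(s)$ of all signals.

Most work on this model assumes that the functions $v_i$ are public. The way a firm weighs the surveys, however, reflects its own costs and expertise. Eden, Goldner, and Zheng [10] therefore introduced *private* interdependent valuations, where a bidder can misreport both its signal and its function. A mechanism is *truthful* if honest reporting is a best response to honest reporting. It is *$\alpha$-optimal* if its expected welfare is always at least $\alpha$ times the optimum, and $\alpha$ is then called its *approximation ratio*.

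For valuations that are *submodular over signals* (SOS), private functions have so far cost only a constant factor. With public functions, a ratio of $\frac14$ is achievable under every downward-closed constraint [7]. With private functions, a constant ratio is achievable for a single item and for identical items [8, 9]. Eden, Feldman, Mauras, and Mohan [9] point to this difference in scope and call approximation beyond single-item auctions a major open problem.

This paper determines how much of the guarantee for public functions survives when the sets of bidders that can be served form an arbitrary *independence system*. The drilling example is an excludable public project, where a set is feasible if all its members are interested in the same region. Other examples are combinatorial auctions in which each bidder wants one known bundle, and matroids.

### 1.1. Our Contribution and Techniques

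Table 1 collects the results. Lower bounds on $\alpha$ are mechanisms for private SOS valuations, and upper bounds are impossibilities.

| | Rank $r$ | $N$ maximal sets | Auctions with $m$ items | Matroids |
|---|---|---|---|---|
| **Lower bound** | $\frac{1-O(r^{-1/3})}{r}$ (Thm. 4) | $\Omega\big(\frac{\log\log N}{\log N}\big)$ (Thm. 10) | – | $\frac38$ (Thm. 13) |
| **Upper bound** | $\frac1r$ (Thm. 5) | $O\big(\frac{(\log\log N)^3}{\log N}\big)$ (Thm. 10) | $O\big(\frac{\log m}{m^{1/3}}\big)$ (Cor. 12) | $\frac12$ [7] |

*Table 1. Bounds on the best approximation ratio of truthful mechanisms.*

The approach comes from the work of Cembrano, Klimm, and Merino [5] on impartial selection under combinatorial constraints, with signals in the role of votes. Building on Tamura and Ohseto [18], they test each agent in the instance without its own votes and show that few runners-up pass this test. Their impossibility proofs use the converse fact that an agent keeps its selection probability when it changes its votes.

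We first consider systems of rank $r$, in which at most $r$ bidders can be served. Applying the test to randomly perturbed values gives a mechanism with ratio $(1-o(1))/r$ that never serves more than one bidder.

Our main result is that no mechanism beats $1/r$. A bidder with a private function can lower its signal without lowering its own value, and can at the same time make its value depend on any bidders it chooses. Such a *move* cannot reduce its probability of being served, but it harms those who depend on it. We arrange the moves within a group of $r$ bidders so that every sequence of moves ends quickly. We then let many groups compete, and make the state after a move more frequent than the state before it. Any attempt to serve two members of a group together then spreads to ever more frequent states and exhausts the available probability. To our knowledge, $\frac12$ was the best previous upper bound for SOS valuations and truthfulness in expectation.

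We then turn to public projects and combinatorial auctions. The construction needs only $\exp(O(r\log^3 r))$ groups, which is nearly the least possible. We show this with a mechanism that combines random sampling with a smooth version of the test. The construction also embeds into an auction with $O(r^3\log^3 r)$ items, so that public and private functions are separated by a factor polynomial in the number of items.

Finally, we apply the perturbed test to matroids and obtain a ratio of $\frac38$. This answers the question of [9] whether their guarantee for SOS valuations extends to matroids, and it improves their ratio of $\frac15$ for a single item.

The bounds in terms of $N$ differ by a factor of $O((\log\log N)^2)$. We do not determine the best ratio in terms of the number of bidders or items alone, and we do not consider running time.

### 1.2. Related Work

Eden, Feldman, Fiat, Goldner, and Karlin [7] introduced SOS valuations. They obtained the ratio $\frac14$ by random sampling, which Alon et al. [1] had used for impartial selection. They also proved the upper bound of $\frac12$ and showed that deterministic mechanisms achieve no constant ratio. For a single item and public functions, Amer and Talgam-Cohen [2] obtained $\frac12$ for binary signals, and Lu, Sun, and Zhou [13] obtained about $1/3.315$ in general. Feldman [12] recently showed that $\frac13$ is optimal there among universally truthful mechanisms. Cohen et al. [6] extended the ratio $\frac14$ to excludable public projects with public functions, and proved an impossibility when bidders cannot be excluded. Our upper bounds allow exclusion.

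For private functions and a single item, a ratio of $\Omega(1/\log^2 n)$ for $n$ bidders [10] was improved to $1/5.55$ [8] and then to $\frac15$ [9]. Testing a bidder against the values of the others without its signal appears already in [10]. Serving it in proportion to the probability of passing a randomized test is due to [8]. For matroids, [9] gives a ratio of $\frac1{d+1}$ when, at each signal profile, each value can be reduced by at most $d$ individual signals.

Disjoint competing groups are a standard hard instance for online selection [3]. The use of increasingly likely states is in the spirit of Rubinstein's electronic mail game [17]. The smooth choice in Section 4 is a variant of the exponential mechanism of McSherry and Talwar [14].

## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$, $t_+=\max\{t,0\}$, and $H_r=\sum_{k=1}^r 1/k$. The sets $S+i$ and $S-i$ arise from $S$ by adding and removing $i$. For a vector $y$, we let $y(S)=\sum_{i\in S}y_i$.

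An *independence system* $(E,\mathcal I)$ consists of a finite set $E$ of bidders and a family $\mathcal I\subseteq 2^E$ closed under taking subsets. We assume that $\mathcal I$ contains all singletons. The *rank* is the largest size of a set in $\mathcal I$. Let $\mathcal P$ be the convex hull of the indicator vectors of the sets in $\mathcal I$. Its points are the marginals of lotteries over $\mathcal I$. If $0\le x\le x'$ and $x'\in\mathcal P$, then $x\in\mathcal P$, because selected bidders can be discarded at random.

The *type* of bidder $i$ is a pair $\theta_i=(s_i,v_i)$ of a signal $s_i\in[0,1]$ and a nondecreasing valuation $v_i\colon[0,1]^E\to\mathbb R_{\ge0}$. A valuation $v$ is *SOS* if
$$v(s_j',s_{-j})-v(s_j,s_{-j})\ \ge\ v(s_j',s'_{-j})-v(s_j,s'_{-j})\qquad\text{for all } j\in E \text{ and } s\le s'.$$
It is *linear* if $v(s)=\sum_j a_js_j$ with all $a_j\ge0$. Linear valuations are SOS.

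For $A\subseteq E$, the profile $s^A$ arises from $s$ by setting all signals outside $A$ to zero. Given a type profile $\theta$, we write
$$z_j=v_j(s),\qquad z_j^{-i}=v_j(s^{E-i}),\qquad \mathrm{Opt}=\max_{S\in\mathcal I}z(S).$$
For $j\ne i$, the number $z_j^{-i}$ does not depend on $\theta_i$. We further let $E_+=\{j\mid z_j>0\}$, and $\delta_{ij}=1-z_j^{-i}/z_j\in[0,1]$ for $j\in E_+$.

A *mechanism* maps each reported profile $\theta$ to a lottery over $\mathcal I$, with marginals $x(\theta)$, and to expected payments $\pi(\theta)$. It is *truthful* for a class of valuations if
$$x_i(\theta)z_i(\theta)-\pi_i(\theta)\ \ge\ x_i(\theta')z_i(\theta)-\pi_i(\theta')$$
for all profiles $\theta,\theta'$ with valuations in the class that differ only in the type of $i$. This is ex-post incentive compatibility in expectation, the notion used in [8, 9, 10]. The mechanism is *individually rational* if the left-hand side is always nonnegative. It is *$\alpha$-optimal* for the class if $\sum_i x_iz_i\ge\alpha\,\mathrm{Opt}$ at every such profile.

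We call $\theta\mapsto x(\theta)\in\mathcal P$ a *monotone rule* if each $x_i$ is a function of $\theta_{-i}$ and $z_i$ alone and is nondecreasing in $z_i$. An average of monotone rules is a monotone rule. The next two lemmas are known [7, 10].

**Lemma 1.**
1. *If a mechanism is truthful, $\theta$ and $\theta'$ differ only in the type of $i$, and $z_i(\theta)<z_i(\theta')$, then $x_i(\theta)\le x_i(\theta')$.*
2. *Every monotone rule gives the marginals of a truthful and individually rational mechanism.*

*Proof.* Adding the two incentive constraints between $\theta$ and $\theta'$ gives $(x_i(\theta')-x_i(\theta))(z_i(\theta')-z_i(\theta))\ge0$, which proves part 1.

For part 2, fix $\theta_{-i}$, write $x_i=f(z_i)$, and charge $z_if(z_i)-\int_0^{z_i}f$. A bidder of value $z$ whose report induces the value $z'$ has utility $(z-z')f(z')+\int_0^{z'}f\le\int_0^zf$, with equality for $z'=z$. ∎

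All our mechanisms come from monotone rules and are thus individually rational. The upper bounds do not assume individual rationality.

**Lemma 2.** *Let $v_j$ be SOS.*
1. *If $j\in E_+$, then $\sum_{i\in E}\delta_{ij}\le1$.*
2. *If $A$ is a uniformly random subset of $E-j$, then $\mathbb E[v_j(s^{A+j})]\ge z_j/2$.*

*Proof.* The set function $f(A)=v_j(s^A)$ is nonnegative and submodular. Hence $\sum_i(f(E)-f(E-i))\le f(E)-f(\emptyset)\le z_j$, which is part 1. For part 2, we have $f(A+j)+f(E\setminus A)\ge f(E)$, and the sets $A+j$ and $E\setminus A$ have the same distribution. ∎

For $p\ge1$, a *$p$-perturbation* is a random variable $U\in[0,1]$ with $\mathbb P[U\le t]=t^p$ for $t\in[0,1]$. Its mean is $p/(p+1)$. The following lemma limits what a perturbed value gains when its threshold is lowered.

**Lemma 3.** *Let $U$ be a $p$-perturbation, $z>0$, and $\tau,\delta\ge0$. Then*
$$\mathbb P[Uz>(1-\delta)\tau]\ \le\ \mathbb P[Uz>\tau]+p\,\delta\,\mathbb P[Uz<\tau].$$

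*Proof.* If $\delta\ge1$, the right-hand side is at least $1$. Otherwise, the continuous distribution function $F(t)=\min\{1,t/z\}^p$ of $Uz$ satisfies $F((1-\delta)\tau)\ge(1-\delta)^pF(\tau)\ge(1-p\delta)F(\tau)$. Subtracting from $1$ gives the claim. ∎

## 3. General Independence Systems

We begin with a mechanism that uses only the rank $r$ of the system. It perturbs all values and calls a bidder a candidate if it ranks among the top $r$ once its signal is removed from the values of the others. It then serves at most one bidder, chosen in proportion to the probability of being a candidate.

> **Algorithm 1: PerturbedPlurality**
>
> **Input:** a system of rank $r$ and a profile $\theta$. **Output:** a vector $x\in\mathcal P$.
>
> 1. Let $p=r^{1/3}$, $h=\lfloor r^{2/3}\rfloor$, and $c=(r+h)\big(1+\frac p{h+1}\big)$.
> 2. Let $(U_j)_{j\in E}$ be independent $p$-perturbations.
> 3. Call $i$ a *candidate* if $z_i>0$ and fewer than $r$ bidders $j\ne i$ satisfy $U_jz_j^{-i}\ge U_iz_i$.
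> 4. Return $x$ with $x_i=\mathbb P[i\text{ is a candidate}]/c$.

**Theorem 4.** *On every independence system of rank $r$, PerturbedPlurality is a monotone rule for SOS valuations. It is $\alpha$-optimal with $\alpha=\frac1r(1+r^{-1/3})^{-3}$.*

*Proof.* Let $y_j=U_jz_j$. Almost surely these numbers are positive and distinct on $E_+$, and we assume this throughout.

For feasibility, we show that the expected number of candidates is at most $c$. Then $x(E)\le1$, and so $x\in\mathcal P$. Let $K=r+h$. If $|E_+|\le K$, there is nothing to prove. Otherwise, let $T$ contain the $K$ bidders of $E_+$ with the largest $y_j$. For $i\in E_+$, define $T_i$ in the same way within $E_+-i$, and let
$$\tau_i=\min_{j\in T_i}y_j,\qquad \delta_i=\frac1{h+1}\sum_{j\in T_i}\delta_{ij}.$$
Neither number depends on $U_i$.

At most $h$ bidders $j\in T_i$ have $\delta_{ij}>\delta_i$. Hence at least $r$ of them satisfy $U_jz_j^{-i}=(1-\delta_{ij})y_j\ge(1-\delta_i)\tau_i$, and $i$ can be a candidate only if $y_i>(1-\delta_i)\tau_i$. Moreover, $y_i>\tau_i$ implies $i\in T$, while $y_i<\tau_i$ implies $T_i=T$. Applying Lemma 3 conditionally on $U_{-i}$ gives
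$$\mathbb P[i\text{ is a candidate}]\ \le\ \mathbb P[i\in T]+\frac p{h+1}\,\mathbb E\Big[\sum_{j\in T}\delta_{ij}\Big].$$
By Lemma 2(1), the sum over $i\in E_+$ is at most $K+\frac{pK}{h+1}=c$.

For monotonicity, fix $U$. Whether $i$ is a candidate depends only on $\theta_{-i}$ and $z_i$, and a candidate remains one when $z_i$ increases.

For the ratio, let $R$ contain the $\min\{r,|E_+|\}$ bidders of $E_+$ with the largest $y_j$. They are all candidates because $z_j^{-i}\le z_j$. An optimal set $O$ has at most $r$ members, so $z(R)\ge y(R)\ge y(O)$. Therefore
$$\sum_i x_iz_i\ \ge\ \frac{\mathbb E[y(O)]}c=\frac{\mathrm{Opt}}{r\,(1+\frac1p)(1+\frac hr)(1+\frac p{h+1})}.$$
Each of the three parentheses is at most $1+r^{-1/3}$. ∎

Serving a single bidder seems wasteful, but we now show that nothing substantially better is possible. The *group system* $\mathcal G(N,r)$ has bidders $[N]\times[r]$, divided into the $N$ groups $\{g\}\times[r]$. A set is independent if it lies within one group. This system has rank $r$ and $N$ maximal sets.

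**Theorem 5.** *Let $r\ge2$, $\varepsilon\in(0,1)$, $D=\lceil6rH_r\ln(2r/\varepsilon)\rceil$, and $N\ge(r/\varepsilon)^{D+1}$. If a mechanism on $\mathcal G(N,r)$ is truthful and $\alpha$-optimal for linear valuations, then $\alpha\le(1+\varepsilon)^4/r$.*

Letting $\varepsilon$ tend to zero, we obtain from the two theorems the optimal ratio, including its leading constant.

**Corollary 6.** *For $r\ge 2$, let $\alpha_r$ be the supremum of the ratios that truthful mechanisms achieve for SOS valuations on all systems of rank $r$. Then*
$$\frac1{r(1+r^{-1/3})^3}\le\alpha_r\le\frac1r.$$
*The same holds for linear valuations.*

The proof of Theorem 5 uses a family of profiles for a single group. We index them by words $\sigma$ over the alphabet $[r]$. The empty word is $\emptyset$, and $\sigma i$ is the word $\sigma$ followed by the letter $i$.

An *$\varepsilon$-cascade of depth $D$* is a nonempty, prefix-closed set $\mathcal T$ of words of length at most $D$, together with a type profile $\theta^\sigma$ of $r$ bidders for each $\sigma\in\mathcal T$. Writing $z^\sigma_i$ for the value of $i$ in $\theta^\sigma$, we require:

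- **(C1)** $z_i^\emptyset=1$ and $z_i^\sigma\le1+\varepsilon$ for all $i\in[r]$ and $\sigma\in\mathcal T$.
- **(C2)** If $\sigma i\in\mathcal T$, then $\theta^{\sigma i}$ differs from $\theta^\sigma$ only in the type of $i$, and $z_i^{\sigma i}>z_i^\sigma$.
- **(C3)** $\sum_{i:\,\sigma i\notin\mathcal T}z_i^\sigma\le1+2\varepsilon$ for all $\sigma\in\mathcal T$.

We say that $i$ *moves* when passing from $\sigma$ to $\sigma i$. By (C3), the bidders that cannot move are together worth about as much as one bidder in the initial profile. Our first lemma turns a cascade into an upper bound.

**Lemma 7.** *Let $r\ge2$ and $\varepsilon\in(0,1)$, and suppose that there is an $\varepsilon$-cascade of depth $D$. Let $N\ge(r/\varepsilon)^{D+1}$. Consider a class of valuations on $\mathcal G(N,r)$ that contains those of the cascade, applied to the signals of any one group. If a mechanism is truthful and $\alpha$-optimal for this class, then $\alpha\le(1+\varepsilon)^4/r$.*

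*Proof.* Define a distribution on $\mathcal T$ by $\mu(\sigma)=\varepsilon^{-|\sigma|}/Z$, where
$$Z=\sum_{\sigma\in\mathcal T}\varepsilon^{-|\sigma|}\le\sum_{\ell=0}^D(r/\varepsilon)^\ell\le2(r/\varepsilon)^D\le\varepsilon N.$$
Draw $\sigma_1,\dots,\sigma_N$ independently from $\mu$. Give group $g$ the types $\theta^{\sigma_g}$, with valuations that read only the signals of group $g$.

The probability that no $\sigma_g$ is empty is $(1-1/Z)^N\le e^{-1/\varepsilon}\le\varepsilon/(1+\varepsilon)$. By (C1),
$$\mathbb E[\mathrm{Opt}]\ge\frac r{1+\varepsilon}.\tag{1}$$

Now run the mechanism on this random profile. Conditionally on $\sigma_g=\sigma$, let $X_{g,i}(\sigma)$ be the probability that $(g,i)$ is served, and let $Y_g(\sigma)$ be the probability that some member of group $g$ is served. Clearly $X_{g,i}(\sigma)\le Y_g(\sigma)$. Since members of different groups are never served together,
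$$\sum_{g\in[N]}\sum_{\sigma\in\mathcal T}\mu(\sigma)Y_g(\sigma)\le1.\tag{2}$$

The expected welfare is the sum of $\mu(\sigma)z_i^\sigma X_{g,i}(\sigma)$ over all $g$, $\sigma$, and $i$. By (C3) and (2), the terms with $\sigma i\notin\mathcal T$ add up to at most $1+2\varepsilon$.

Consider a term with $\sigma i\in\mathcal T$. Fix the words of all other groups and replace $\sigma_g=\sigma$ by $\sigma i$. By (C2) and Lemma 1(1), the probability of serving $(g,i)$ does not decrease. The other words are independent of $\sigma_g$, so averaging over them gives
$$X_{g,i}(\sigma)\le X_{g,i}(\sigma i)\le Y_g(\sigma i).$$
Together with (C1) and $\mu(\sigma)=\varepsilon\mu(\sigma i)$, this yields
$$\mu(\sigma)z_i^\sigma X_{g,i}(\sigma)\le\varepsilon(1+\varepsilon)\,\mu(\sigma i)Y_g(\sigma i).$$
Each nonempty word has exactly one representation as $\sigma i$. By (2), these terms therefore add up to at most $\varepsilon(1+\varepsilon)$.

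The expected welfare is thus at most $1+3\varepsilon+\varepsilon^2\le(1+\varepsilon)^3$. By (1), it is at least $\alpha r/(1+\varepsilon)$. ∎

It remains to construct a shallow cascade. Almost every bidder must be allowed to move, so the values must fall quickly whatever the order of the moves. We keep the bidders in a list sorted by how recently they moved. Each mover halves its signal and spreads its value over the list with harmonic weights. When the bidder in position $t$ later moves, each of the $t-1$ bidders ahead of it loses a fraction $\Omega(1/(t\log r))$ of its value. These fractions add up to $\Omega(1/\log r)$ for every $t\ge2$.

**Lemma 8.** *For all $r\ge2$ and $\varepsilon\in(0,1)$, there is an $\varepsilon$-cascade of depth $\lceil6rH_r\ln(2r/\varepsilon)\rceil$ with linear valuations.*

*Proof.* Write $H=H_r$. A *state* consists of signals $s\in(0,1]^r$, linear valuations, and a list of the $r$ bidders. Let $\mathrm{pos}(i)$ be the position of $i$ in the list. Let $a_{ij}$ be the coefficient of signal $i$ in the valuation of $j$, so that $z_j=\sum_ia_{ij}s_i$. In the initial state,
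$$s_i=1,\qquad \mathrm{pos}(i)=i,\qquad a_{ij}=\frac1{iH},$$
and every value equals $1$.

A bidder is *active* if its value is at least $\varepsilon/r$. It may move if it is active and not first in the list. If bidder $b$ makes the $\ell$-th move, let $z^*$ be $(1+\varepsilon)^{2^{-\ell}}$ times its value before the move, and change the state as follows:

1. Halve $s_b$.
2. Put $b$ at the front of the list, keeping the order of the others.
3. With the new signals and positions, set $a_{ib}=z^*/(\mathrm{pos}(i)\,H\,s_i)$ for all $i\in[r]$.

The new value of $b$ is $z^*$. Let $\mathcal T$ be the set of all permitted sequences of moves, and let $\theta^\sigma$ consist of the signals and valuations reached after $\sigma$. The list is only a device of the construction and is not part of any type.

A move changes only the signal and valuation of the mover and strictly increases its value, so (C2) holds. It increases no other value. Since $\prod_{\ell\ge1}(1+\varepsilon)^{2^{-\ell}}=1+\varepsilon$, we obtain (C1). The bidders that cannot move are the first in the list, of value at most $1+\varepsilon$, and the inactive ones, of total value at most $\varepsilon$. This gives (C3).

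To bound the depth, we claim that every reachable state satisfies
$$a_{ij}s_i\ \ge\ \frac{z_j}{\mathrm{pos}(i)\,H}\qquad\text{whenever }\mathrm{pos}(j)<\mathrm{pos}(i).\tag{3}$$
This holds initially. Suppose that it holds before a move of $b$, and let $j$ be ahead of $i$ after the move. Then $i\ne b$. If $j=b$, step 3 gives (3) with equality. If $j\ne b$, then $j$ was already ahead of $i$. The product $a_{ij}s_i$ is unchanged, $z_j$ has not increased, and $\mathrm{pos}(i)$ has not decreased. This proves (3).

Fix a word in $\mathcal T$. A move from position $t\ge2$ *passes* the $t-1$ bidders ahead of the mover, and we charge $1/t$ to each of them. Every move thus creates a total charge of at least $\frac12$. By (3), halving the signal of the mover multiplies the value of each passed bidder by at most
$$1-\frac1{2tH}\le\exp\Big(-\frac{1/t}{2H}\Big).$$

We bound the total charge to a fixed bidder $j$. If its charge so far is $\gamma$, its value is at most $(1+\varepsilon)e^{-\gamma/(2H)}$. So $\gamma\le2H\ln(2r/\varepsilon)$ as long as $j$ is active. A single charge is at most $\frac12$. Hence the moves that begin while $j$ is active charge it at most $2H\ln(2r/\varepsilon)+\frac12$ in total.

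Once $j$ is inactive, it stays inactive and never moves again, since only its own move could raise its value. Each later move that passes $j$ pushes it from some position $k-1$ to position $k\le t$, and so charges it at most $1/k$. Each $k\in\{2,\dots,r\}$ occurs at most once, so these charges add up to at most $H-1$.

Altogether, $j$ is charged at most $2H\ln(2r/\varepsilon)+H\le3H\ln(2r/\varepsilon)$. Summing over the $r$ bidders, the word has length at most $6rH\ln(2r/\varepsilon)$. ∎

*Proof of Theorem 5.* Apply Lemma 7 to the cascade of Lemma 8 and the class of linear valuations. ∎

With more groups, the same bound holds even if each valuation depends on just one signal. On matroids, such valuations allow a ratio of $\frac12$ [9].

**Proposition 9.** *Let $r\ge2$, $\varepsilon\in(0,1)$, and $N\ge(r/\varepsilon)^{r(r+1)+1}$. If a mechanism on $\mathcal G(N,r)$ is truthful and $\alpha$-optimal for all valuations of the form $v(s)=as_k$ with $a\ge0$ and $k\in E$, then $\alpha\le(1+\varepsilon)^4/r$.*

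*Proof.* Start with $s_j=1$ and $v_j(s)=s_j$ for all $j\in[r]$. Define active bidders and $z^*$ as in the proof of Lemma 8. A bidder $b$ may move if it is active and did not make the previous move. It multiplies $s_b$ by $\varepsilon/(2r)$ and adopts the valuation $as_k$. Here $k$ is the previous mover, or $k=b$ in the first move, and $a$ is chosen so that the new value of $b$ is $z^*$. Properties (C1)–(C3) follow as before.

Among any $r+1$ consecutive moves, two are made by the same bidder. Choose such a pair at minimum distance, made by $b$ at times $t<t'$. The mover $j\ne b$ at time $t+1$ makes its value proportional to $s_b$. By minimality, it does not move again before time $t'$. The move at time $t'$ then reduces its value to at most $(1+\varepsilon)\varepsilon/(2r)<\varepsilon/r$.

Thus every $r+1$ consecutive moves make some active bidder permanently inactive. The cascade has depth $r(r+1)$, and Lemma 7 applies. ∎

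## 4. Public Projects and Combinatorial Auctions

We now measure a system by the number $N$ of its maximal sets $F_1,\dots,F_N$, which may overlap. One can think of $N$ excludable public projects, of which one is built, with $F_g$ the set of bidders who want project $g$.

**Theorem 10.** *Every system with $N\ge3$ maximal sets has a truthful mechanism for SOS valuations with ratio $\frac{\ln q}{512\,q}$, where $q=\lceil\log_2N\rceil$. Conversely, for every large $N$ there is a system with $N$ maximal sets on which every truthful mechanism for linear valuations has ratio $O((\log\log N)^3/\log N)$.*

If one bidder holds a large share of the optimum, it suffices to serve a single bidder. Otherwise we use Algorithm 2. It estimates values from a random half of the signals and chooses among the maximal sets smoothly. The probability of each bidder is computed without its own estimate, which matters little when all values are small.

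> **Algorithm 2: SoftPartition**
>
> **Input:** the maximal sets $F_1,\dots,F_N$ and a profile $\theta$. **Output:** a vector $x\in\mathcal P$.
>
> 1. Let $q=\lceil\log_2N\rceil$. Let $A$ be a uniformly random subset of $E$, and let $B=E\setminus A$.
> 2. For $j\in B$, let $u_j=v_j(s^{A+j})$.
> 3. For $i\in B$ and $g\in[N]$, let $W_g^{-i}=u((F_g\cap B)-i)$.
> 4. For $i\in B$, let $y_i=\sum_{g:\,i\in F_g}(W_g^{-i})^q\big/\sum_{g}(W_g^{-i})^q$, where $0/0=0$. For $i\in A$, let $y_i=0$.
> 5. Return $x=\mathbb E[y]$.

**Lemma 11.** *SoftPartition is a monotone rule. For $N\ge3$ and SOS valuations with $M=\max_jz_j>0$, its welfare is at least $\frac18\mathrm{Opt}\cdot(1-8M/\mathrm{Opt})_+^q$.*

*Proof.* Fix $A$, and let $W_g=u(F_g\cap B)$ and $Z=\sum_gW_g^q$. If $Z=0$, then $y=0$. Otherwise, let $\lambda_g=W_g^q/Z$. For $i\in B$, we have $W_g^{-i}\le W_g$, with equality if $i\notin F_g$. Since $a/(a+b)$ is nondecreasing in $a$, it follows that $y_i\le\sum_{g:\,i\in F_g}\lambda_g$. So $y$ is dominated by the marginals of a lottery over the maximal sets. Hence $y\in\mathcal P$, and $x\in\mathcal P$ by convexity.

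The number $y_i$ does not depend on $\theta_i$ at all, so the rule is monotone.

For the welfare, let $\varphi(t)=t(1-M/t)_+^q$, with $\varphi(0)=0$. This function is continuously differentiable and vanishes on $[0,M]$. For $t>M$, its second derivative is $q(q-1)M^2t^{-3}(1-M/t)^{q-2}\ge0$. It is therefore convex and nondecreasing.

Suppose that $Z>0$. For $i\in B$, we have $W_g^{-i}\ge(W_g-M)_+$, and the denominator of $y_i$ is at most $Z$. Using $z_i\ge u_i$ and then Jensen's inequality,
$$\sum_iz_iy_i\ \ge\ \frac1Z\sum_gW_g(W_g-M)_+^q=\sum_g\lambda_g\varphi(W_g)\ \ge\ \varphi\Big(\sum_g\lambda_gW_g\Big).$$
The power mean inequality and $N\le2^q$ give
$$\sum_g\lambda_gW_g=\frac1Z\sum_gW_g^{q+1}\ \ge\ \Big(\frac ZN\Big)^{1/q}\ \ge\ \frac12\max_gW_g.$$
Thus $\sum_iz_iy_i\ge\varphi(\frac12\max_gW_g)$, and this also holds if $Z=0$.

Each bidder $j$ lies in $B$ with probability $\frac12$, and in that case $u_j$ has mean at least $z_j/2$ by Lemma 2(2). Some maximal set is optimal, so $\mathbb E[\max_gW_g]\ge\mathrm{Opt}/4$. By Jensen's inequality again, the welfare is at least $\varphi(\mathrm{Opt}/8)$. ∎

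*Proof of Theorem 10.* Theorem 4, applied to the rank-one system on $E$, gives a monotone rule with welfare at least $M/8$. We average it with SoftPartition. Assume $\mathrm{Opt}>0$, and let $\beta=M/\mathrm{Opt}$.

If $\beta\ge\frac{\ln q}{32q}$, the first rule obtains at least $\frac{\ln q}{256q}\mathrm{Opt}$. Otherwise $8\beta\le\frac12$, and
$$(1-8\beta)^q\ge e^{-16\beta q}\ge q^{-1/2}\ge\frac{\ln q}q.$$
By Lemma 11, the second rule then obtains at least $\frac{\ln q}{8q}\mathrm{Opt}$. In both cases the average has the claimed ratio.

For the converse, take $\varepsilon=\frac16$ in Theorem 5. There is an absolute constant $C\ge1$ such that, on $\mathcal G(N,r)$,
$$\alpha\le2/r\qquad\text{whenever } r\ge2\text{ and }\ln N\ge Cr\ln^3r.\tag{4}$$
For large $N$, the choice $r=\lfloor\ln N/(C(\ln\ln N)^3)\rfloor$ satisfies both conditions. ∎

The system in this proof has $n=Nr\le N^2$ bidders, so its ratio is also $O((\log\log n)^3/\log n)$.

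Next, consider a *single-minded combinatorial auction*. Each bidder wants one publicly known bundle of the $m$ items, and a set of bidders is independent if their bundles are pairwise disjoint. With public SOS valuations, the ratio $\frac14$ is achievable [7].

**Corollary 12.** *For every large $m$, there is a single-minded combinatorial auction with $m$ items in which every truthful mechanism for linear valuations has ratio $O(m^{-1/3}\log m)$.*

*Proof.* For $r\ge2$, let $N=\lceil\exp(Cr\ln^3r)\rceil$. We can choose $r=\Theta(m^{1/3}/\log m)$ such that $m\ge2r^2\ln(Nr)$.

Independently for each $g\in[N]$ and each item, put the item into the bundle of a uniformly random bidder among $(g,1),\dots,(g,r)$. Bundles within a group are disjoint. Two bundles from different groups are disjoint with probability $(1-r^{-2})^m\le(Nr)^{-2}$. There are at most $(Nr)^2/2$ such pairs, so with positive probability they all intersect. The resulting independence system is $\mathcal G(N,r)$, and (4) applies. ∎

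The auction in this proof has $\exp(\Theta(m^{1/3}\log^2m))$ bidders.

## 5. Matroid Constraints

In a group system, a served bidder cannot in general be exchanged for a member of another group. Matroids have enough exchanges to avoid the loss of a factor $r$.

**Theorem 13.** *Every matroid has a truthful and $\frac38$-optimal mechanism for SOS valuations.*

Let $\mathrm{rk}$ be the rank function of the matroid, and let $\mathrm{span}(S)=\{i\mid\mathrm{rk}(S+i)=\mathrm{rk}(S)\}$. Algorithm 3 applies the test of the matroid mechanisms in [5, 9] to perturbed values.

> **Algorithm 3: PerturbedMatroidPlurality**
>
> **Input:** a matroid and a profile $\theta$. **Output:** a vector $x\in\mathcal P$.
>
> 1. Let $(U_j)_{j\in E}$ be independent and uniform on $[0,1]$.
> 2. Call $i$ a *candidate* if $z_i>0$ and $i\notin\mathrm{span}(\{j\ne i\mid U_jz_j^{-i}\ge U_iz_i\})$.
> 3. Return $x$ with $x_i=\frac12\,\mathbb P[i\text{ is a candidate}]$.

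We use three classical facts. The first describes the greedy algorithm [16], the second is due to Brualdi [4], and the third is due to Edmonds [11].

**Lemma 14.** *Let $(E,\mathcal I)$ be a matroid and $S\subseteq E$.*
1. *For distinct weights $(y_j)_{j\in S}$, the set $B(S)=\{i\in S\mid i\notin\mathrm{span}(\{j\in S\mid y_j>y_i\})\}$ is a basis of $S$. For every $t$, the sets $\{j\in B(S)\mid y_j\ge t\}$ and $\{j\in S\mid y_j\ge t\}$ have the same span.*
2. *For bases $B$ and $O$ of $S$, there is a bijection $\psi\colon O\setminus B\to B\setminus O$ such that $B-\psi(i)+i$ is independent for all $i\in O\setminus B$.*
3. *A vector $x\ge0$ lies in $\mathcal P$ if and only if $x(T)\le\mathrm{rk}(T)$ for all $T\subseteq E$.*

*Proof of Theorem 13.* Let $y_j=U_jz_j$. As before, we may assume that these numbers are positive and distinct on $E_+$. For $S\subseteq E_+$ and $i\in S$, let $\tau_i$ be the largest $t>0$ with $i\in\mathrm{span}(\{j\in S-i\mid y_j\ge t\})$, or $0$ if there is no such $t$. The number $\tau_i$ does not depend on $U_i$, and $y_i\ne\tau_i$. Lemma 14(1) gives the following.

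- **(a)** If $y_i>\tau_i$, then $i\in B(S)$.
- **(b)** If $y_i<\tau_i$, then $i\notin B(S)$ and $B(S-i)=B(S)$.
- **(c)** If $\tau_i>0$, then $i$ lies in the span of $C_i=\{j\in B(S-i)\mid y_j\ge\tau_i\}$.

For feasibility, note that $x$ vanishes outside $E_+$. By Lemma 14(3), it suffices to prove $x(S)\le\mathrm{rk}(S)$ for $S\subseteq E_+$. For $i\in S$, let $\delta_i=\max_{j\in B(S-i)}\delta_{ij}$, where an empty maximum is $0$. This number does not depend on $U_i$.

If $\tau_i>0$, every $j\in C_i$ satisfies $U_jz_j^{-i}\ge(1-\delta_i)\tau_i$. By (c), bidder $i$ can then be a candidate only if $y_i>(1-\delta_i)\tau_i$. If $\tau_i=0$, this inequality holds anyway. Lemma 3 with $p=1$, applied conditionally on $U_{-i}$, combines with (a) and (b) to give
$$\mathbb P[i\text{ is a candidate}]\ \le\ \mathbb P[i\in B(S)]+\mathbb E\Big[\sum_{j\in B(S)}\delta_{ij}\Big].$$
By Lemma 2(1), the sum over $i\in S$ is at most $2\,\mathrm{rk}(S)$, as required.

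For monotonicity, fix $U$. The set in step 2 depends only on $\theta_{-i}$ and $z_i$, and it shrinks as $z_i$ grows. The rule is thus monotone, and Lemma 1(2) provides the payments.

For the ratio, take $S=E_+$ and $B=B(E_+)$. Every member of $B$ is a candidate because $z_j^{-i}\le z_j$. The welfare is therefore at least $\frac12\mathbb E[z(B)]$.

Fix a basis $O$ of $E_+$ with $z(O)=\mathrm{Opt}$, and let $\psi$ be as in Lemma 14(2). For $i\in O\setminus B$, we have $y_i<\tau_i$, so $C_i\subseteq B$ spans $i$. As $B-\psi(i)+i$ is independent, $\psi(i)$ must lie in $C_i$. Hence $z_{\psi(i)}\ge y_{\psi(i)}\ge\tau_i$, and
$$z(B)\ \ge\ \sum_{i\in O:\,y_i>\tau_i}z_i+\sum_{i\in O:\,y_i<\tau_i}\tau_i.$$

Fix $i\in O$, condition on $U_{-i}$, and let $\rho=\min\{1,\tau_i/z_i\}$ be the probability that $y_i<\tau_i$. The expected contribution of $i$ is
$$(1-\rho)z_i+\rho\tau_i\ \ge\ (1-\rho+\rho^2)z_i\ \ge\ \tfrac34z_i.$$
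Thus $\mathbb E[z(B)]\ge\frac34\mathrm{Opt}$, and the mechanism is $\frac38$-optimal. ∎
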